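# Universal torsors over cubic surfaces as critical loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the equations of every universal torsor over a smooth cubic surface, split or not, in characteristic zero.

## Introduction

Arithmetic applications of universal torsors require their equations over the ground field. Colliot-Thélène and Sansuc [2] described these torsors over open subsets. Hassett and Tschinkel [5] obtained global equations by computing Cox rings. For their nonsplit $\mathbf D_4$ cubic surface the answer is a single identity between a trace and a norm.

For a smooth cubic surface over an algebraically closed field, the Cox ring has 27 generators and 81 quadratic relations [1], [10]. Derenthal [3] wrote down the relations in terms of six points in the plane, a choice that is not Galois invariant. Derenthal and Serganova–Skorobogatov embedded the torsor into the cone over the Cayley plane. The latter authors also showed that it is cut out by torus translates of this cone, and treated nonsplit surfaces with a rational point [7], [8]. Each translate is the singular locus of a Cartan cubic. The idea of describing the torsor by singular cubics is thus implicit in their work, though their cubics depend on auxiliary choices.

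We find a canonical system of such cubics, directly from the equation of the surface. Let
$$S=\{F=0\}\subset\mathbb P(V)=\mathbb P^3$$
be a smooth cubic surface over a field $k$ of characteristic zero. Let $L$ and $M$ be the étale algebras of its 27 lines and 45 tritangent planes. Multiplying over the three lines in each plane gives a cubic norm map $\mathrm N:L\to M$. We attach to $F$ an explicit cubic form $\rho\in\mathrm{Sym}^3V^*\otimes M$.

**Theorem.** *Let $\mathcal T\to S$ be a universal torsor. There is an equation $\pi\in V^*\otimes M$ of the tritangent planes such that $\mathrm{Spec}\,\Gamma(\mathcal T,\mathcal O)$ is the subscheme of the affine space $L\simeq\mathbb A^{27}$ defined by the partial derivatives of*
$$q(v)=\mathrm{Tr}_{M/k}\left(\mathrm N(v)\,\frac{\rho}{\pi}\right)\in \mathrm{Sym}^2V^*\simeq k^{10}.$$
*If $\mathcal T$ is trivial over a point $p\in S(k)$ lying on no line, one may take $\pi$ normalized by $\pi(p)=1$. The ten components of $q$ are linearly independent, and the space of all cubic forms singular along $\mathcal T$ has dimension eleven.*

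The main open problem about these torsors is whether they are $k$-rational, or stably so, when they have a $k$-point. Rationality holds for del Pezzo surfaces of degree four, by Tschinkel and Zhang [11]. Stable rationality fails in degrees one and two, by Scavia, Tschinkel and Zhang [6]. This paper falls short of settling degree three. We do show that the direct analogue of the method of [11] is unavailable. That method rests on the uniqueness of the secant line through a general point. For a cubic surface, the secant planes fill the ambient space but are not unique.

Section 1 recalls what we need about Cox rings. Section 2 constructs $\rho$ and proves the identity on which the theorem rests. Sections 3 and 4 prove the theorem, first over $\bar k$ and then over $k$. Section 5 treats secant planes.

## 1. Generalities on the Cox ring

Until Section 4 we assume $k=\bar k$. We use Schläfli's notation $a_i,b_i,c_{ij}$ for the lines, with $1\le i,j\le 6$. The pairs that meet are:

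- $a_i$ and $b_j$, for $i\ne j$;
- $c_{ij}$ and each of $a_i,a_j,b_i,b_j$;
- $c_{ij}$ and $c_{mn}$, for disjoint pairs of indices.

We identify a tritangent plane $\Delta$ with the set of its three lines. Three lines that meet pairwise form a tritangent plane. Each line lies in five tritangent planes.

Put $R=\mathrm{Cox}(S)$ and $U=\mathrm{Spec}\,R$. The variety $U$ is integral of dimension nine and contains the universal torsor as an open subset. For each line $\ell$, choose a section $\xi_\ell\in R$ cutting it out.

**Theorem 1.1** ([1], [10]; see also [8], [9]). *The $\xi_\ell$ generate $R$, and the ideal $I\subset k[\xi_\ell]$ of their relations is generated by quadrics.*

The quadrics are easy to locate. The class of $2\ell$, or of a sum of two skew lines, contains only one monomial. The remaining quadratic monomials have class $-K_S-\ell$ for some line $\ell$. This class has a two-dimensional space of sections and contains five monomials
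$$\xi_\Delta/\xi_\ell\quad(\Delta\ni\ell),\qquad\text{where }\ \xi_\Delta:=\prod_{\ell'\in\Delta}\xi_{\ell'} .$$

Fix an identification $R_{-K_S}=V^*$ coming from an isomorphism $\mathcal O(-K_S)\simeq\mathcal O_S(1)$. Then $\xi_\Delta$ maps to an equation $\pi_\Delta\in V^*$ of the plane $\Delta$. Since $R$ is a domain, we obtain:

**Corollary 1.2.** *The quadrics in $I$ are spanned by the forms*
$$\sum_{\Delta\ni\ell}u_\Delta\,\xi_\Delta/\xi_\ell\qquad\text{with}\qquad\sum_{\Delta\ni\ell}u_\Delta\pi_\Delta=0 .$$
*For each $\ell$ these form a space of dimension three.*

A *sixer* is a set of six disjoint lines. Contracting the sixer $\{a_1,\dots,a_6\}$ gives six points $P_i\in\mathbb P^2$ in general position. Put $x_i=\xi_{a_i}$. Inverting the $x_i$ gives
$$R[x_1^{-1},\dots,x_6^{-1}]=k[x_1^{\pm1},\dots,x_6^{\pm1}][P],$$
where $P$ is the vector of homogeneous coordinates on $\mathbb P^2$. After rescaling the generators,
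$$\xi_{c_{ij}}=\frac{\det(P_i,P_j,P)}{x_ix_j}\quad(i<j),\qquad \xi_{b_i}=\frac{g_i(P)}{\prod_{j\ne i}x_j},\tag{1.1}$$
where $g_i$ is the conic through the $P_j$ with $j\neq i$. The same description holds for any sixer.

The next lemma will be used for descent.

**Lemma 1.3.** *Let $(t_\ell)\in(k^*)^{27}$ satisfy $\prod_{\ell\in\Delta}t_\ell=1$ for all $\Delta$. Then $\ell\mapsto t_\ell$ extends to a homomorphism $\mathrm{Pic}(S)\to k^*$.*

*Proof.* Let $\Lambda$ be the abelian group generated by the lines and a symbol $h$, with the relations $\sum_{\ell\in\Delta}\ell=h$. It surjects onto $\mathrm{Pic}(S)\simeq\mathbb Z^7$, and it suffices to show that this map is an isomorphism.

In $\Lambda$ we have $c_{ij}=h-a_i-b_j=h-a_j-b_i$. Hence $e=b_i-a_i$ does not depend on $i$. The relation $c_{12}+c_{34}+c_{56}=h$ becomes $a_1+\dots+a_6=2h-3e$. Thus $\Lambda$ is generated by the seven elements $a_1,\dots,a_5,h,e$, and the surjection is an isomorphism. ∎

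## 2. Generalities on tritangent planes

Fix a volume form on $V$. We call coordinates *unimodular* if their wedge product equals this form up to sign.

Let $\ell$ be a line in a tritangent plane $\Delta$. Choose unimodular coordinates $x,y,s,t$ with $\Delta=\{s=0\}$ and $\ell=\{s=t=0\}$. Write
$$F=Ax^2+2Bxy+Cy^2+2Dx+2Ey+G,$$
where $A,B,C$ are linear, $D,E$ are quadratic, and $G$ is cubic in $s,t$. Put
$$\delta=\det\begin{pmatrix}A&B&D\\B&C&E\\D&E&G\end{pmatrix},\qquad r=\mathrm{disc}(B^2-AC).$$

Classically, the quintic $\delta$ has five simple zeros, corresponding to the tritangent planes through $\ell$. Thus $s$ divides $\delta$, and the coefficient $\delta_1$ of $st^4$ is nonzero. Up to a nonzero constant, $r$ is the resultant of the binary quadratic forms $\partial_sF|_\ell$ and $\partial_tF|_\ell$. It is nonzero because $S$ is smooth along $\ell$.

**Definition 2.1.** $\quad\displaystyle \rho_\Delta:=\frac{s^3}{r\,\delta_1}\in\mathrm{Sym}^3V^*.$

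**Proposition 2.2.** *The form $\rho_\Delta$ depends neither on the coordinates nor on the line $\ell\in\Delta$.*

*Proof.* First fix $\ell$. An admissible change of coordinates has the shape
$$s'=\lambda s,\qquad t'=\nu t+\epsilon s,\qquad (x',y')=g(x,y)+(\text{linear forms in }s,t),$$
with $\lambda\nu\det g=\pm1$. As functions on $V$, both $\delta$ and $B^2-AC$ are multiplied by $(\det g)^{-2}$. Hence
$$r'=(\det g)^{-4}(\lambda\nu)^{-2}r,\qquad \delta_1'=(\det g)^{-2}\lambda^{-1}\nu^{-4}\delta_1 .$$
It follows that $r'\delta_1'=\lambda^3r\delta_1$, so $\rho_\Delta$ is unchanged.

Next suppose that the three lines of $\Delta$ are not concurrent. Choose unimodular coordinates in which they are cut out on $\Delta$ by $x$, $y$ and $t$. Then
$$F\equiv2\mu\,xyt+s\,(\alpha_1x^2+\alpha_2y^2+\alpha_3t^2+\text{mixed terms})\pmod{s^2}.$$
For $\ell=\{s=t=0\}$ we have
$$A=\alpha_1s,\qquad C=\alpha_2s,\qquad B=\mu t+\beta s$$
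for some $\beta$. Moreover $s$ divides $D$ and $E$, and $G\equiv\alpha_3st^2\pmod{s^2}$. Therefore $r=4\mu^2\alpha_1\alpha_2$ and $\delta_1=-\mu^2\alpha_3$, so that
$$\rho_\Delta=-\frac{s^3}{4\mu^4\alpha_1\alpha_2\alpha_3}.$$
This expression is symmetric in $x,y,t$, and so is independent of $\ell$.

Finally, consider the variety of tuples $(f_1,f_2,f_3,Q)$, with the $f_i$ linear and $Q$ quadratic, such that $f_1f_2f_3+sQ$ defines a smooth surface. It is irreducible, and the three values of $r\delta_1$ are regular functions on it. They agree on the dense open subset where the lines are not concurrent, so they agree everywhere. ∎

**Proposition 2.3.** *For each line $\ell$,*
$$\sum_{\Delta\ni\ell}\rho_\Delta=0 .$$

*Proof.* Choose unimodular coordinates with $\ell=\{s=t=0\}$ such that the plane $t=0$ is not tritangent. Write $\delta=d\prod_{i=1}^5(s-\theta_it)$. For the $i$-th plane $\Delta_i$ use the coordinates $x,y,s-\theta_it,t$. This change does not affect $r$, so
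$$\rho_{\Delta_i}=\frac{1}{rd}\cdot\frac{(s-\theta_it)^3}{\prod_{j\ne i}(\theta_i-\theta_j)} .$$
By Lagrange interpolation, $\sum_i\theta_i^m/\prod_{j\neq i}(\theta_i-\theta_j)=0$ for $0\le m\le3$. The assertion follows. ∎

Five cubes of pairwise independent binary linear forms always satisfy one linear relation, unique up to scale. The content of Propositions 2.2 and 2.3 is that these 27 relations can be scaled compatibly. Since the configuration of lines is connected, Proposition 2.3 determines the $\rho_\Delta$ up to one common factor.

**Example 2.4.** The Fermat surface $z_0^3+z_1^3+z_2^3+z_3^3=0$ has 27 tritangent planes $\sum\omega_iz_i=0$ and 18 tritangent planes $z_i+\omega z_j=0$, where $\omega_i^3=\omega^3=1$. The identity $\sum_{\omega^3=1}(s+\omega t)^3=3s^3+3t^3$ shows that, up to a common factor, the $\rho_\Delta$ are
$$\Big(\sum\omega_iz_i\Big)^3\qquad\text{and}\qquad-3(z_i+\omega z_j)^3 .$$

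## 3. The split cubic surface

Write $\rho_\Delta=\gamma_\Delta\pi_\Delta^3$ with $\gamma_\Delta\in k^*$, and put
$$q=\sum_\Delta\xi_\Delta\otimes\frac{\rho_\Delta}{\pi_\Delta}\ \in\ k[\xi_\ell]\otimes\mathrm{Sym}^2V^* .\tag{3.1}$$
Rescaling the generators multiplies $\xi_\Delta$ and $\pi_\Delta$ by the same factor. Hence $q$ does not depend on their normalization.

Pairing $q$ with a quadratic form $Q$ on $V^*$ gives a cubic form in 27 variables,
$$q_Q=\sum_\Delta\gamma_\Delta\,Q(\pi_\Delta)\,\xi_\Delta .$$
We call a form *singular along $U$* if all its partial derivatives lie in $I$.

**Theorem 3.1.**

1. *The partial derivatives of the forms $q_Q$ generate $I$.*
2. *The map $Q\mapsto q_Q$ is injective, and the cubic forms singular along $U$ form a space of dimension eleven.*

Let $W_\ell\subset V^*$ be the two-dimensional space of linear forms vanishing on $\ell$.

**Lemma 3.2.** *The assignment*
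$$Q_\ell\mapsto\big(\gamma_\Delta Q_\ell(\pi_\Delta)\big)_{\Delta\ni\ell}$$
*is an isomorphism from the space of quadratic forms on $W_\ell$ to the space of linear relations among the $\pi_\Delta$ with $\Delta\ni\ell$.*

*Proof.* By Proposition 2.3, the symmetric tensor $\sum_{\Delta\ni\ell}\gamma_\Delta\pi_\Delta^{\otimes3}$ vanishes. Contracting it with $Q_\ell$ gives
$$\sum_{\Delta\ni\ell}\gamma_\Delta Q_\ell(\pi_\Delta)\,\pi_\Delta=0 .$$
The map is injective, because a nonzero binary quadratic form does not have five distinct zeros. Both spaces have dimension three. ∎

*Proof of Theorem 3.1.* We have
$$\frac{\partial q_Q}{\partial\xi_\ell}=\sum_{\Delta\ni\ell}\gamma_\Delta Q(\pi_\Delta)\,\xi_\Delta/\xi_\ell ,$$
and every quadratic form on $W_\ell$ extends to $V^*$. By Lemma 3.2 and Corollary 1.2, these derivatives span the quadrics in $I$. Theorem 1.1 now gives (1).

For (2), let $\Phi$ be a cubic form singular along $U$. Deleting any one variable from a monomial of $\Phi$ leaves a monomial of a partial derivative. By Corollary 1.2, the two remaining variables belong to distinct lines that meet. Hence each monomial of $\Phi$ comes from a tritangent plane, and $\Phi=\sum u_\Delta\xi_\Delta$.

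By Lemma 3.2, such forms $\Phi$ correspond bijectively to *compatible systems* $(Q_\ell)$. These are families of quadratic forms on the spaces $W_\ell$ with
$$Q_\ell(\pi_\Delta)=Q_{\ell'}(\pi_\Delta)\qquad\text{for all }\ell,\ell'\in\Delta .$$

We first bound the dimension from above. If $\ell$ meets three pairwise skew lines, it spans three distinct planes with them. The forms on those three lines therefore determine $Q_\ell$. Likewise, the forms on two skew lines meeting $\ell$ leave at most one parameter for $Q_\ell$. We proceed in three steps.

- The forms on $a_1,a_2,a_3$ involve nine parameters. They determine the forms on $b_4,b_5,b_6$.
- The form on $b_1$, which meets $a_2$ and $a_3$, adds at most one parameter. The forms on $a_4,a_5,a_6$ are then determined, and hence so are those on $b_2,b_3$.
- The form on $c_{12}$, which meets $a_1$ and $a_2$, adds at most one parameter. If $c_{ij}$ meets $c_{mn}$, then the forms on $a_i,a_j,c_{mn}$ determine the form on $c_{ij}$. The incidence graph of the $c_{ij}$ is connected, so all remaining forms are determined.

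Thus the dimension is at most eleven.

Next we claim that a quadratic form $Q$ on $V^*$ vanishing on all $W_{a_i}$ and $W_{b_i}$ is zero. The dual lines $\mathbb P(W_\ell)$ have the same incidences as the lines $\ell$. If $Q\neq0$, the quadric $Q=0$ contains three skew lines, so it is smooth. The duals of the $a_i$ lie in one ruling. The dual of $b_1$ meets the dual of $a_2$, so it lies in the other ruling. It must then meet the dual of $a_1$, a contradiction. This proves the claim, and with it the injectivity of $Q\mapsto q_Q$.

Finally, normalize the generators as in (1.1), and form the alternating $6\times6$ matrix with entries $\xi_{c_{ij}}$ for $i<j$. By (1.1) it has rank at most two on $U$. Its Pfaffian is therefore a nonzero cubic form singular along $U$. The Pfaffian does not involve the $\xi_{a_i}$ or the $\xi_{b_i}$, so its compatible system vanishes on all $W_{a_i}$ and $W_{b_i}$. By the claim, it is not of the form $q_Q$. Hence the dimension is exactly eleven. ∎

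## 4. Nonsplit cubic surfaces

Now let $k$ be any field of characteristic zero, and take the volume form on $V$ to be defined over $k$. By Proposition 2.2, the Galois group permutes the forms $\rho_\Delta$. They therefore define an element $\rho\in\mathrm{Sym}^3V^*\otimes M$.

If $\mathcal T\to S$ is a universal torsor, then $R=\Gamma(\mathcal T,\mathcal O)$ is a $k$-form of $\mathrm{Cox}(S_{\bar k})$. The Galois group permutes the graded pieces of $R\otimes\bar k$ through its action on $\mathrm{Pic}(S_{\bar k})$. Any two universal torsors differ by a twist under the Néron–Severi torus. For these facts see [2] and [4].

*Proof of the Theorem.* By Hilbert's Theorem 90, we may choose the sections $\xi_\ell\in R\otimes\bar k$ so that the Galois group permutes them. This embeds $\mathrm{Spec}\,R$ in the affine space underlying $L$.

The invariant character $-K_S$ of the torus attaches to $\mathcal T$ a line bundle on $S$. It is isomorphic to $\mathcal O_S(1)$ over $\bar k$, and hence over $k$. We obtain an identification $R_{-K_S}=V^*$ over $k$. The $\pi_\Delta$ are then permuted by the Galois group and define $\pi\in V^*\otimes M$. Formula (3.1) becomes
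$$q(v)=\mathrm{Tr}_{M/k}\big(\mathrm N(v)\,\rho/\pi\big).$$
The assertions about the ideal and about the dimensions can be checked over $\bar k$, where they are Theorem 3.1.

Suppose that $o\in\mathcal T(k)$ lies over a point $p$ on no line. Normalize the generators by $\xi_\ell(o)=1$; the Galois group then permutes them. Fix a vector representing $p$, and scale the identification $R_{-K_S}=V^*$ so that evaluation at $o$ is evaluation at this vector. Then $\pi_\Delta(p)=\xi_\Delta(o)=1$ for every $\Delta$. ∎

Once one torsor is known, the formula gives all the others.

**Corollary 4.1.** *Let $\pi$ be attached to one universal torsor, as above. The coordinate rings of the universal torsors over $S$ are exactly the Jacobian rings of the systems*
$$\mathrm{Tr}_{M/k}\left(\mathrm N(v)\,\frac{\rho}{b\,\pi}\right),\qquad b\in M^*\cap \mathrm N\big((L\otimes\bar k)^*\big).$$

*Proof.* Over $\bar k$, the ring of any other universal torsor is isomorphic to $R\otimes\bar k$. After composing with an element of the torus, we may assume that the isomorphism respects the identifications with $V^*$. The generators of the second ring become $u_\ell\xi_\ell$ for some $u\in(L\otimes\bar k)^*$. Its equation of the tritangent planes is then $b\pi$ with $b=\mathrm N(u)$. Since $\pi$ and $b\pi$ are both defined over $k$, we have $b\in M^*$.

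Conversely, suppose that $b=\mathrm N(u)$ lies in $M^*$. The cocycle $\sigma\mapsto u/\sigma(u)$ has norm one. By Lemma 1.3, it takes values in the Néron–Severi torus. Twisting by it gives a universal torsor whose Galois action permutes the sections $u_\ell\xi_\ell$. Its equation of the tritangent planes is $b\pi$. ∎

## 5. Secant planes

We return to $k=\bar k$. For a quartic del Pezzo surface, the spectrum of the Cox ring has dimension 8 in $\mathbb A^{16}$. Tschinkel and Zhang [11] show that a general vector is the sum of a unique pair of its points, and they deduce rationality from this. For a cubic surface we have $27=3\cdot9$, so it is natural to ask the same question for triples.

**Theorem 5.1.** *For every smooth cubic surface, the sum map*
$$U\times U\times U\longrightarrow\mathbb A^{27}$$
*is dominant and generically finite. A general point of $\mathbb P^{26}$ lies on at least two planes spanned by three points of $\mathbb P(U)$.*

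*Proof.* Put $Z=\{c_{ij}: i\le3<j\}$. The other eighteen lines can be partitioned into sixers in two ways:
$$\{a_1,\dots,a_6\},\qquad\{b_1,b_2,b_3,c_{45},c_{46},c_{56}\},\qquad\{b_4,b_5,b_6,c_{12},c_{13},c_{23}\},$$
and the partition obtained by exchanging the letters $a$ and $b$. By Corollary 1.2, a vector supported on a sixer lies in $U$. Hence a vector $v$ supported on these eighteen lines has two decompositions into three points of $U$. For general $v$ they span different planes, as one sees from the supports.

We claim that, for general such $v$, the sum map is étale at both triples. This implies the theorem, since spanning different planes is an open condition. By symmetry it suffices to treat the first triple $(x,y,z)$.

Each of its three sixers can be labelled by $1,\dots,6$ so that $c_{ij}\in Z$ meets exactly the lines labelled $i$ and $j$. For the second sixer the order is $b_1,b_2,b_3,c_{56},c_{46},c_{45}$. For the third it is $c_{23},c_{13},c_{12},b_4,b_5,b_6$.

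By (1.1), $U$ is smooth at $x$, and its tangent space contains the six coordinate directions of the first sixer. The projection of this tangent space to $k^Z$ is the image of
$$P\mapsto\left(\frac{\lambda_{ij}(P)}{x_ix_j}\right)_{i\le3<j},$$
where $\lambda_{ij}$ is an equation of the line $P_iP_j$. The same holds at $y$ and $z$, each with its own six points in general position.

The image of the differential thus contains all eighteen coordinate directions outside $Z$. It remains to show that the three maps $k^3\to k^Z$ together have nonzero determinant. Expand this determinant along its three blocks of columns. The terms are indexed by ordered partitions $Z=Z_1\sqcup Z_2\sqcup Z_3$ into triples. Each term is a constant times
$$x^{-d(Z_1)}\,y^{-d(Z_2)}\,z^{-d(Z_3)},$$
where $d(Z_m)\in\mathbb N^6$ records the vertex degrees of $Z_m$, viewed as a bipartite graph on $\{1,2,3\}\sqcup\{4,5,6\}$. Take
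$$Z_1=\{14,15,24\},\qquad Z_2=\{25,26,35\},\qquad Z_3=\{36,34,16\}.$$
Each of these graphs is determined by its vertex degrees, so no other term has the same monomial.

The coefficient of this term is, up to sign, a product of three minors. The first is nonzero because the lines $P_1P_4$, $P_1P_5$, $P_2P_4$ are not concurrent: the first two meet only in $P_1$, which does not lie on the third. The other two minors are nonzero for the same reason. Hence the determinant is a nonzero Laurent polynomial in $x,y,z$, which proves the claim. ∎
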